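\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof of Exact Recovery of Rotations\\ by Least Unsquared Deviations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In synchronization over $SO(d)$, rotations $R_1,\ldots,R_n$ have to be found from unreliable measurements of the ratios $R_i^{-1}R_j$. Wang and Singer proved that a semidefinite program that minimizes unsquared deviations recovers them exactly, with high probability, if each measurement is correct with probability $p>p_c(d)$ and is a uniformly random rotation otherwise. We give a short proof of their theorem, whose ingredients are one identity for Gram matrices and the inequalities of Cauchy--Schwarz and Hoeffding. The proof works down to the true critical probability, which is $2/(\pi+2)\approx0.389$ for $SO(2)$ and approximately $0.409$ for $SO(3)$, whereas $p_c(2)\approx0.457$ and $p_c(3)\approx0.491$. It also gives stability under perturbations of the measurements.
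\end{abstract}

\section{Introduction}

Let $R_1,\ldots,R_n$ be unknown elements of the rotation group
\[
SO(d)=\{R\in\mathbb{R}^{d\times d}: R^TR=I_d,\ \det R=1\}.
\]
The synchronization problem asks us to determine them, up to a common rotation, from measurements $R_{ij}$ of the ratios $R_i^TR_j$. It arises in structure from motion \cite{HAT} and in sensor network localization \cite{CLS}, where many of the measurements may be outliers.

The least squares fit can be approximated by eigenvectors or by semidefinite programming \cite{Singer,BSS}, but outliers pull it away from the true rotations. Wang and Singer \cite{WS} therefore proposed a semidefinite relaxation of the least unsquared deviation (LUD) fit. Their main theorem \cite[Theorem 4.1]{WS} says that this convex program recovers the rotations exactly, even when about half of the measurements are random outliers. Later guarantees, some of which allow many more outliers, concern other methods: message passing on cycles \cite{LS}, depth descent \cite{ML}, and subgradient descent on the unrelaxed LUD cost \cite{LLS}.

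For the convex program, the only proof we know of is the original one. It splits a perturbation of the true solution into three orthogonal components, and treats the diagonal and off-diagonal entries of each block separately. One component is handled with Girko's semicircle law for random block matrices. The skew-symmetric part of another requires a dyadic decomposition, together with edge counts that hold uniformly over pairs of vertex sets \cite[Section 4.2 and Appendices B, C]{WS}.

In this paper we prove the theorem without these steps. We measure the perturbation by a single quantity, the sum of the norms of its blocks. A fixed share of the cost on the correct measurements is used to cancel the mean effect of the outliers. One identity, which expresses the block $(i,j)$ through the blocks $(i,k)$ and $(k,j)$, then shows both that the remaining fluctuation is negligible and that the remaining cost controls the whole perturbation.

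Several ideas come from earlier work. The normalization $R_i=I_d$, the linearization of the cost at the outliers, the constant $c(d)$, and the comparison of a ``gain'' with a ``loss'' are from \cite{WS}. The averaging over common neighbors in Lemma~\ref{lem:loss} is the argument that Hand, Lee and Voroninski \cite{HLV} used for location recovery. Liu, Li and So \cite{LLS} also count common neighbors, and they prove that the unrelaxed LUD cost grows linearly in a neighborhood of the true rotations in $SO(d)^n$. Our inequality (\ref{eq:growth}) is of the same kind, but it holds on the entire semidefinite feasible set. Controlling a noise matrix by its row sums and its spectral norm is standard for least squares relaxations \cite{Bandeira}. The identity itself is a block form of Schoenberg's construction of a Gram matrix from a base point \cite{Schoenberg}. The resulting triangle inequality is analogous to the one for $|1-\langle z,w\rangle|^{1/2}$ on the complex sphere \cite[Section 5.1]{Rudin}.

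Section~\ref{sec:lud} recalls the LUD program. Section~\ref{sec:exact} proves exact recovery and shows that the threshold obtained is optimal. Sections~\ref{sec:stab} and~\ref{sec:incomplete}, which are not needed for the main theorem, apply the same lemmas to perturbed and to incomplete measurements. We conclude in Section~\ref{sec:summary}.

\section{The Semidefinite Relaxation of LUD}\label{sec:lud}

We view a matrix $X\in\mathbb{R}^{nd\times nd}$ as an $n\times n$ array of $d\times d$ blocks $X_{ij}$. We write $\langle A,B\rangle=\Tr(A^TB)$, denote the Frobenius norm by $\|\cdot\|$ and the spectral norm by $\|\cdot\|_2$, and set
\[
\|X\|_1=\sum_{i,j=1}^n\|X_{ij}\|.
\]
The true rotations are encoded by their Gram matrix $G$, with blocks $G_{ij}=R_i^TR_j$. Given measurements $R_{ij}=R_{ji}^T$ for all $i\ne j$, the LUD program of \cite{WS} is
\begin{equation}\label{eq:lud}
\min_X\ F(X):=\sum_{i\ne j}\|X_{ij}-R_{ij}\|\quad\text{s.t.}\quad X\succeq0,\quad X_{ii}=I_d\ \text{ for all } i.
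\end{equation}
A matrix $X$ is feasible if and only if $X_{ij}=Y_i^TY_j$ for some $Y_1,\ldots,Y_n\in\mathbb{R}^{nd\times d}$ with $Y_i^TY_i=I_d$.

\section{Exact Recovery of the Gram Matrix}\label{sec:exact}

\subsection{Main Theorem}

Fix $d\ge2$ (the group $SO(1)$ is trivial) and $p\in[0,1]$. The measurement model of \cite{WS} is
\begin{equation}\label{eq:model}
R_{ij}=\delta_{ij}R_i^TR_j+(1-\delta_{ij})\tilde R_{ij},\qquad i<j,
\end{equation}
where each $\delta_{ij}$ is Bernoulli with mean $p$, each $\tilde R_{ij}$ is Haar distributed on $SO(d)$, and all these variables are independent. Put $\delta_{ji}=\delta_{ij}$ and $\delta_{ii}=0$. An edge $(i,j)$, $i\neq j$, is \emph{good} if $\delta_{ij}=1$ and \emph{bad} otherwise. We write w.h.p.\ for ``with probability tending to $1$ as $n\to\infty$''.

For a Haar distributed rotation $R$, define
\[
c=c(d)=\frac1d\,\E\,\frac{\Tr(I_d-R)}{\|I_d-R\|},\qquad c_1=c_1(d)=\sqrt{\frac{1-c^2d}{2}}.
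\]
We need two elementary facts about $c$, which are verified in Appendix~\ref{app:c}:
\begin{equation}\label{eq:c}
\E\,\frac{I_d-R}{\|I_d-R\|}=cI_d,\qquad 0<c\le\frac1{\sqrt{2d}}.
\end{equation}

\begin{theorem}\label{thm:main}
Let the measurements follow (\ref{eq:model}), with
\[
p>p_c^*(d):=\frac{c\sqrt d}{1+c\sqrt d}.
\]
Then there is a constant $\gamma=\gamma(d,p)>0$ such that w.h.p.
\begin{equation}\label{eq:growth}
F(G+\Delta)-F(G)\ge\gamma\|\Delta\|_1\qquad\text{for all feasible }G+\Delta.
\end{equation}
In particular, w.h.p.\ $G$ is the unique solution of (\ref{eq:lud}). Furthermore,
\begin{equation}\label{eq:pc}
p_c^*(d)<p_c(d):=1-\left(\frac{-c_1+\sqrt{c_1^2+8\,(c+2/\sqrt d)/\sqrt d}}{2\,(c+2/\sqrt d)}\right)^2.
\end{equation}
\end{theorem}

\paragraph{Remark.} The number $p_c(d)$ is the bound in \cite[Theorem 4.1]{WS}, so Theorem~\ref{thm:main} contains that theorem. By (\ref{eq:c}), $p_c^*(d)\le\sqrt2-1$ for every $d$. The first two values are $p_c^*(2)=2/(\pi+2)\approx0.3890$ and $p_c^*(3)\approx0.4094$.

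\subsection{Proof of Theorem \ref{thm:main}}

We bound $F(G+\Delta)-F(G)$ from below by a ``loss'' on the good edges minus a ``gain'' that is linear in $\Delta$. We then show that the gain is $o(1)\|\Delta\|_1$, while the loss is at least a constant multiple of $\|\Delta\|_1$.

\subsubsection{Separating the loss from the gain}

Replace every $X_{ij}$ by $R_iX_{ij}R_j^T$ and every $R_{ij}$ by $R_iR_{ij}R_j^T$. This preserves feasibility, the cost and the norms of the blocks, and the outliers remain independent and Haar distributed. We may therefore assume that $R_i=I_d$ and $G_{ij}=I_d$ for all $i,j$. Then
\[
F(G+\Delta)-F(G)=\sum_{i\ne j}g_{ij}(\Delta_{ij}),\qquad g_{ij}(M):=\|I_d-R_{ij}+M\|-\|I_d-R_{ij}\|.
\]
Almost surely $R_{ij}\ne I_d$ on every bad edge. Define a symmetric matrix $W$ by $W_{ii}=0$ and
\[
W_{ij}=\frac{I_d-R_{ij}}{\|I_d-R_{ij}\|}\ \text{ on bad edges},\qquad
W_{ij}=-\frac{1-p}{p}\,cI_d\ \text{ on good edges}.
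\]
The value on good edges is chosen so that $\E W_{ij}=0$, by (\ref{eq:c}). Its norm is $1-\eta$, where
\[
\eta:=1-\frac{1-p}{p}\,c\sqrt d,
\]
and the hypothesis $p>p_c^*(d)$ says exactly that $\eta>0$. Thus the blocks $W_{ij}$, $i<j$, are independent, have mean zero, and have norm at most $1$.

For every $M\in\mathbb{R}^{d\times d}$ and $i\ne j$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:edge}
g_{ij}(M)\ge\eta\,\delta_{ij}\|M\|+\langle W_{ij},M\rangle.
\end{equation}
Indeed, on a good edge $g_{ij}(M)=\|M\|$ and $\langle W_{ij},M\rangle\le(1-\eta)\|M\|$. On a bad edge,
\[
\|I_d-R_{ij}+M\|\ge\langle W_{ij},I_d-R_{ij}+M\rangle=\|I_d-R_{ij}\|+\langle W_{ij},M\rangle.
\]
Summing (\ref{eq:edge}) over the edges, we get
\begin{equation}\label{eq:split}
F(G+\Delta)-F(G)\ge\eta\sum_{i,j}\delta_{ij}\|\Delta_{ij}\|+\langle W,\Delta\rangle.
\end{equation}
The first term on the right is the loss, and $-\langle W,\Delta\rangle$ is the gain.

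\subsubsection{Decomposing the perturbation at a vertex}

The semidefinite constraint enters the proof only through the following lemma.

\begin{lemma}\label{lem:identity}
Let $G+\Delta$ be feasible, and fix a vertex $k$. There is a matrix $T\succeq0$ such that, for all $i,j$,
\begin{gather}
\Delta_{ij}=\Delta_{ik}+\Delta_{kj}+T_{ij},\label{eq:identity}\\
\Tr T\le2\sqrt d\,\sum_l\|\Delta_{lk}\|,\qquad \|T_{ij}\|\le2\sqrt{\|\Delta_{ik}\|\,\|\Delta_{kj}\|}.\label{eq:T}
\end{gather}
Consequently,
\begin{equation}\label{eq:triangle}
\|\Delta_{ij}\|\le2\|\Delta_{ik}\|+2\|\Delta_{kj}\|.
\end{equation}
\end{lemma}

\begin{proof}
Write $I_d+\Delta_{ij}=Y_i^TY_j$, and set $U_i=Y_i-Y_k$ and $T_{ij}=U_i^TU_j$. Then $T\succeq0$, and expanding the product gives (\ref{eq:identity}). In particular $T_{ii}=-\Delta_{ik}-\Delta_{ik}^T$, so $\|T_{ii}\|\le2\|\Delta_{ik}\|$. The bounds (\ref{eq:T}) now follow from $\Tr T_{ii}\le\sqrt d\,\|T_{ii}\|$ and
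\[
\|T_{ij}\|^2=\langle U_iU_i^T,U_jU_j^T\rangle\le\|U_iU_i^T\|\,\|U_jU_j^T\|=\|T_{ii}\|\,\|T_{jj}\|.
\]
For (\ref{eq:triangle}), use $2\sqrt{ab}\le a+b$.
\end{proof}

\subsubsection{Observations on $W$ and the good edges}

Let $W_i=\sum_jW_{ij}$ be the sum of the $i$th block row of $W$.

\begin{lemma}\label{lem:random}
W.h.p.\ we have, for all $i\ne j$,
\begin{equation}\label{eq:event}
\sum_k\delta_{ik}\delta_{kj}\ge\frac{np^2}{2},\qquad \|W_i\|\le d\,n^{2/3},\qquad \|W\|_2\le\sqrt{2d}\,n^{5/6}.
\end{equation}
\end{lemma}

\begin{proof}
By Hoeffding's inequality \cite{Hoeffding}, a sum of at most $n$ independent random variables with values in $[-1,1]$ differs from its mean by more than $t$ with probability at most $2e^{-t^2/(2n)}$. Apply it with $t=n^{2/3}$ to every entry of
\[
\sum_{k\ne i,j}\delta_{ik}\delta_{kj},\qquad W_i=\sum_{k\ne i}W_{ik},\qquad (W^2)_{ij}=\sum_{k\ne i,j}W_{ik}W_{kj}\qquad(i\ne j).
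\]
No edge occurs twice in any one of these sums. Hence the terms of each sum are independent, and the means are $(n-2)p^2$, $0$ and $0$. There are $O(n^2)$ entries, so w.h.p.\ all of them are within $n^{2/3}$ of their means. For large $n$ this gives the first two bounds.

The entries of the diagonal blocks $(W^2)_{ii}$ are at most $n$ in absolute value. No eigenvalue of $W^2$ exceeds its largest absolute row sum, so $\|W\|_2^2\le dn+dn\cdot n^{2/3}\le2d\,n^{5/3}$.
\end{proof}

The rest of the proof is deterministic. In the next two lemmas we assume that (\ref{eq:event}) holds and that $G+\Delta$ is feasible.

\subsubsection{Bounding the gain}

\begin{lemma}\label{lem:gain}
$|\langle W,\Delta\rangle|\le5d\,n^{-1/6}\|\Delta\|_1$.
\end{lemma}

\begin{proof}
Fix $k$. By (\ref{eq:identity}) and the symmetry of $W$ and $\Delta$,
\[
\langle W,\Delta\rangle=2\sum_i\langle W_i,\Delta_{ik}\rangle+\langle W,T\rangle.
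\]
Since $T\succeq0$, we have $|\langle W,T\rangle|\le\|W\|_2\Tr T$. Hence (\ref{eq:T}) and (\ref{eq:event}) give
\[
|\langle W,\Delta\rangle|\le\Big(2\max_i\|W_i\|+2\sqrt d\,\|W\|_2\Big)\sum_i\|\Delta_{ik}\|\le5d\,n^{5/6}\sum_i\|\Delta_{ik}\|.
\]
Now average over $k$.
\end{proof}

\subsubsection{Bounding the loss}

\begin{lemma}\label{lem:loss}
$\sum_{i,j}\delta_{ij}\|\Delta_{ij}\|\ge\frac{p^2}{8}\|\Delta\|_1$.
\end{lemma}

\begin{proof}
Recall that $\Delta_{ii}=0$. The first bound in (\ref{eq:event}), followed by (\ref{eq:triangle}), gives
\[
\frac{np^2}{2}\|\Delta\|_1\le\sum_{i,j,k}\delta_{ik}\delta_{kj}\|\Delta_{ij}\|
\le2\sum_{i,j,k}\big(\delta_{ik}\|\Delta_{ik}\|+\delta_{kj}\|\Delta_{kj}\|\big)
=4n\sum_{i,j}\delta_{ij}\|\Delta_{ij}\|.\qedhere
\]
\end{proof}

\subsubsection{Completing the proof}

By (\ref{eq:split}) and Lemmas \ref{lem:random}--\ref{lem:loss}, w.h.p.\ every feasible $G+\Delta$ satisfies
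\[
F(G+\Delta)-F(G)\ge\Big(\frac{\eta p^2}{8}-5d\,n^{-1/6}\Big)\|\Delta\|_1.
\]
For large $n$ this gives (\ref{eq:growth}) with $\gamma=\eta p^2/16$.

It remains to check (\ref{eq:pc}). By definition $p_c(d)=1-s^2$, where $s$ is the positive root of $(c+2/\sqrt d)s^2+c_1s=2/\sqrt d$. In particular $s<1$. From (\ref{eq:c}) we have $c_1\ge\frac12\ge c$, and so
\[
\frac{2p_c(d)}{\sqrt d}=cs^2+c_1s>2cs^2=2c\,\big(1-p_c(d)\big).
\]
This is equivalent to $p_c(d)>p_c^*(d)$, and Theorem~\ref{thm:main} is proved.\qed

\subsection{Optimality of the Threshold}

The next proposition shows that $p_c^*(d)$ is the critical probability of (\ref{eq:lud}).

\begin{proposition}\label{prop:converse}
If $p<p_c^*(d)$, then w.h.p.\ $G$ is not a solution of (\ref{eq:lud}).
\end{proposition}

\begin{proof}
Assume again that $R_i=I_d$. For $0<t<1$ the matrix $X=(1-t)G+tI_{nd}$ is feasible, and
\[
F(X)-F(G)=2\sum_{i<j}g_{ij}(-tI_d).
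\]
The ratio $g_{ij}(-tI_d)/t$ is at most $\sqrt d$ in absolute value. It equals $\sqrt d$ on a good edge, and on a bad edge it tends to $-\Tr(I_d-R_{ij})/\|I_d-R_{ij}\|$ as $t\to0$. By dominated convergence its mean tends to $p\sqrt d-(1-p)cd$, which is negative. Fix $t$ for which this mean is negative. The law of large numbers then gives $F(X)<F(G)$ w.h.p.
\end{proof}

\section{Stability of the Solution}\label{sec:stab}

We now replace each measurement $R_{ij}$ of (\ref{eq:model}) by $R_{ij}+E_{ij}$. The errors $E_{ij}=E_{ji}^T$ are arbitrary and may depend on the data. Their size is described by
\[
\epsilon_i=\frac1n\sum_{j\ne i}\|E_{ij}\|,\qquad\bar\epsilon=\frac1n\sum_i\epsilon_i.
\]

\begin{theorem}\label{thm:stab}
Let $p>p_c^*(d)$. There is a constant $C=C(d,p)$ such that w.h.p.\ the following holds for all choices of the errors. Every solution $\hat G$ of (\ref{eq:lud}) with measurements $R_{ij}+E_{ij}$ satisfies
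\[
\|\hat G_{ij}-G_{ij}\|\le C(\epsilon_i+\epsilon_j+\bar\epsilon)\qquad\text{for all }i,j.
\]
\end{theorem}

\begin{proof}
Assume that $R_i=I_d$, that $n$ is large, and that (\ref{eq:event}) holds. Let $\Delta=\hat G-G$, and let $F$ and $g_{ij}$ still refer to the unperturbed measurements. The perturbed cost differs from $F$ by at most $n^2\bar\epsilon$, so (\ref{eq:growth}) gives $\gamma\|\Delta\|_1\le2n^2\bar\epsilon$. Hence some vertex $k$ satisfies
\[
m:=\frac1n\sum_j\|\Delta_{kj}\|\le\frac{2\bar\epsilon}{\gamma}.
\]
Fix $i\ne k$ and let $x=\|\Delta_{ik}\|$. In a factorization $\hat G_{ab}=Y_a^TY_b$, replace $Y_i$ by $Y_k$. The resulting matrix is feasible and differs from $\hat G$ only in block row and column $i$. Since $\hat G$ is optimal,
\[
\sum_{j\ne i}g_{ij}(\Delta_{ij}-E_{ij})\le\sum_{j\ne i}g_{ij}(\Delta_{kj}-E_{ij}).
\]
Each $g_{ij}$ is $1$-Lipschitz and vanishes at $0$, so $\sum_{j\ne i}g_{ij}(\Delta_{ij})\le n(m+2\epsilon_i)$. By Lemma~\ref{lem:identity} and Cauchy--Schwarz, $\sum_j\|\Delta_{ij}-\Delta_{ik}\|\le n(m+2\sqrt{xm})$. Therefore
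\[
\sum_{j\ne i}g_{ij}(\Delta_{ik})\le2n\big(m+\epsilon_i+\sqrt{xm}\big).
\]
By (\ref{eq:edge}) and (\ref{eq:event}), the left side is at least $(\eta np^2/2-dn^{2/3})x\ge\gamma nx$. Since $2\sqrt{xm}\le\gamma x/2+2m/\gamma$, we obtain
\[
\|\Delta_{ik}\|\le\frac4\gamma\Big(m+\epsilon_i+\frac m\gamma\Big).
\]
This bound is trivial for $i=k$, and (\ref{eq:triangle}) finishes the proof.
\end{proof}

Both the weak and the strong stability theorems of Wang and Singer \cite[Theorems 5.1 and 5.4]{WS} follow.

\begin{corollary}\label{cor:stab}
Let $p>p_c^*(d)$. In (\ref{eq:model}), replace the ratios $R_i^TR_j$, $i<j$, by independent random rotations $\bar R_{ij}$. Suppose that $\xi_{ij}=\xi_{ji}=\|\bar R_{ij}-R_i^TR_j\|$ has mean $\epsilon$ and variance $O(\epsilon^2)$, where $\epsilon>0$ may depend on $n$. Then w.h.p.\ every solution $\hat G$ of (\ref{eq:lud}) satisfies $\|\hat G-G\|^2=O(n^2\epsilon^2)$.
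\end{corollary}

\begin{proof}
Here $\|E_{ij}\|=\delta_{ij}\xi_{ij}$, so $\epsilon_i\le\epsilon+|\zeta_i|$ with $\zeta_i=\frac1n\sum_{j\ne i}(\xi_{ij}-\epsilon)$. As $\E\sum_i\zeta_i^2=O(\epsilon^2)$, Markov's inequality gives $\sum_i\zeta_i^2\le n\epsilon^2$ w.h.p. By Theorem~\ref{thm:stab},
\[
\|\hat G-G\|^2\le9C^2n\sum_i\epsilon_i^2\le36C^2n^2\epsilon^2.\qedhere
\]
\end{proof}

\section{Random Incomplete Measurement Graphs}\label{sec:incomplete}

Suppose that each pair is measured with probability $p_1$, independently of everything else, and that the sum in (\ref{eq:lud}) runs over the measured pairs only.

\begin{theorem}
For every fixed $p_1\in(0,1]$, Theorem~\ref{thm:main}, Proposition~\ref{prop:converse}, Theorem~\ref{thm:stab} and Corollary~\ref{cor:stab} remain valid with the same critical probability $p_c^*(d)$. The constants $\gamma$ and $C$ now depend also on $p_1$.
\end{theorem}

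\begin{proof}
On unmeasured pairs, set $\delta_{ij}$, $W_{ij}$, $g_{ij}$ and $E_{ij}$ equal to zero. Then (\ref{eq:edge}) still holds with the same $\eta$, and the blocks of $W$ are still independent with mean zero. The proofs apply with $p^2$ replaced by $(pp_1)^2$ from Lemma~\ref{lem:random} onward. In Proposition~\ref{prop:converse} the mean is multiplied by $p_1$, which does not change its sign.
\end{proof}

The statements in \cite[Section 6]{WS} also allow $p_1$ to tend to zero, with a bound on the critical probability that then tends to $1$. We do not treat that regime.

\section{Summary}\label{sec:summary}

Exact recovery by LUD is decided by a comparison of two numbers. When the true Gram matrix is moved toward the identity, the expected cost per edge rises at rate $p\sqrt d$ because of the correct measurements, and falls at rate $(1-p)cd$ because of the outliers. If the second rate is larger, recovery fails. If the first is larger, the correct measurements cancel the mean effect of the outliers with a margin $\eta>0$, and the identity (\ref{eq:identity}) turns this margin into linear growth of the cost in every feasible direction. We have not determined what happens at $p=p_c^*(d)$. For sparse measurement graphs, where most pairs have no common neighbor, Lemmas~\ref{lem:random} and~\ref{lem:loss} would have to be replaced.

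\appendix

\section{The Constant $c(d)$}\label{app:c}

The facts (\ref{eq:c}) appear in \cite[Appendix A]{WS}; we prove them for completeness. Let $Z$ be the mean of $(I_d-R)/\|I_d-R\|$. For $O\in SO(d)$, both $R^T$ and $ORO^T$ are distributed like $R$, so $Z=Z^T=OZO^T$. Thus $v^TZv$ is constant on the unit sphere, and $Z$ is a multiple of $I_d$. Taking traces gives $Z=cI_d$.

The columns of $\E R$ are fixed by every rotation, so $\E R=0$. Since $\|I_d-R\|^2=2\Tr(I_d-R)$, we get
\[
0<c=\frac{\E\|I_d-R\|}{2d}\le\frac{\sqrt{\E\|I_d-R\|^2}}{2d}=\frac1{\sqrt{2d}}.
\]

For $d=2$ and $d=3$, a rotation by the angle $\theta\in[0,\pi]$ has $\|I_d-R\|=2\sqrt2\sin(\theta/2)$. The density of $\theta$ is $1/\pi$ and $(2/\pi)\sin^2(\theta/2)$, respectively. Hence $c(2)=\sqrt2/\pi$ and $c(3)=8\sqrt2/(9\pi)$.

\end{document}
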